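\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zt}{\mathbb{Z}_{(3)}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Vector Bundles on the Moduli Stack of Elliptic Curves]{Elementary Proofs for Vector Bundles on the Moduli Stack of Elliptic Curves}
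\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Meier's three theorems about vector bundles on the moduli stack of elliptic curves. Over a field or a discrete valuation ring in which $6$ is invertible, we split off a line bundle by adding at most two basis vectors of the module of global sections. Over $\Zt$, we classify iterated extensions of line bundles by a single change of basis. Over $\Z_{(2)}$, we obtain indecomposable bundles of unbounded rank by dimension shifting. An appendix shows that every vector bundle over $\Zt$ is an iterated extension of line bundles.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

For a commutative ring $R$, let $\MM_R$ be the moduli stack of smooth elliptic curves over $R$, and let $\omega$ be its line bundle of invariant differentials. We abbreviate $\MM_{\Z_{(p)}}$ to $\MM_{(p)}$. Vector bundles have finite constant rank. Those of rank one were determined by Fulton and Olsson, whose result has the following special case.

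\begin{thm}[\cite{FO10}]\label{Pic}
For a regular local ring $R$, the group $\Pic(\MM_R)$ is cyclic of order $12$ with generator $\omega$.
\end{thm}

Meier \cite{Mei15} proved three theorems about bundles of higher rank, and the purpose of this note is to give simpler proofs of all three. The first deals with the case where $6$ is invertible.

\begin{thmA}[Meier]
If $R$ is a field or a discrete valuation ring and $6\in R^\times$, then each vector bundle on $\MM_R$ is a direct sum of powers of $\omega$.
\end{thmA}

Meier attributes the case of a field to Vistoli; for related splitting theorems over fields see \cite{MT16} and \cite{CF17}. For a discrete valuation ring, he follows Horrocks \cite{Hor64} and extends the bundle to a weighted projective line. This requires formal gluing and the theorem on formal functions for Artin stacks, as well as Horrocks' theorem on projective modules over $R((q))$.

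We neither compactify nor complete, and we treat both kinds of rings at once. The global sections of a bundle form a free $R[j]$-module by a short argument of Seshadri, which we include. After a twist by a power of $\omega$, either a basis vector or a sum of two basis vectors vanishes nowhere, and so splits off a line bundle.

At the prime $3$ two further bundles appear. One is the non-split extension $E_\alpha$ of $\omega^{-2}$ by $\OO$. The other is $f_*f^*\OO$, where $f\colon \MM_0(2)_{(3)}\to\MM_{(3)}$ is the threefold cover that parametrizes points of exact order $2$.

\begin{thmB}[Meier]
An iterated extension of line bundles on $\MM_{(3)}$ decomposes as a direct sum of twists of $\OO$, $E_\alpha$ and $f_*f^*\OO$ by powers of $\omega$.
\end{thmB}

Like Meier, we use the level $2$ cover and induction on the rank. His argument takes the cohomology ring of $\MM_{(3)}$ from \cite{Bau08}, determines the duals of the three bundles and all extensions between their twists, decomposes $E_\alpha\otimes E_\alpha$, and ends with a case analysis of a minimal counterexample. We realize the three bundles as the polynomials of degree less than $1$, $2$ and $3$ in one variable. The extension classes that matter are then restrictions of one another, and the inductive step becomes a change of basis. Only extensions by $\OO$ are needed, and we compute them directly.

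\begin{thmC}[Meier]
The ranks of the indecomposable vector bundles on $\MM_{(2)}$ are unbounded. In particular, these bundles form infinitely many isomorphism classes.
\end{thmC}

Here we keep Meier's idea of testing bundles associated with integral representations at the supersingular curve. A count of Tate cohomology replaces the explicit indecomposable modules, the induction from the quaternion group and the Krull--Schmidt theorem.

Meier also asks whether Theorem B covers all vector bundles on $\MM_{(3)}$ \cite[Question 1.4]{Mei15}. We know of no earlier answer. The method used for Theorem A, together with one more lemma, shows that it does.

\begin{thmD}
All vector bundles on $\MM_{(3)}$ are iterated extensions of line bundles.
\end{thmD}

The note is organized as follows. Section \ref{basics} contains two known lemmas, with proofs, and Section \ref{tame} proves Theorem A. In Section \ref{examples} we construct the three bundles on $\MM_{(3)}$ and compute their extensions by $\OO$. Theorem B follows in Section \ref{classification}, and Theorem C is proved in Section \ref{two}. The appendix proves Theorem D and is not used elsewhere.

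\section{Basics About Projective Modules}\label{basics}

Nothing in this section is new. Let $A$ be a $\Z$-graded domain. Vector bundles on the quotient stack $\Spec A/\!/\G_m$ are the same as graded $A$-modules that are finitely generated and projective. Such a module $P$ is a graded direct summand of a finite sum of shifts $A[n]$, where $A[n]_i=A_{n+i}$. We say that $s\in P$ \emph{vanishes} at an ideal $\p$ if $s\in\p P$.

\begin{lemma}\label{unimodular}
If a homogeneous element $s\in P$ vanishes at no homogeneous prime ideal, then $As$ is a shift of $A$ and a graded direct summand of $P$.
\end{lemma}

\begin{proof}
Write $P$ as a summand of a finite sum $F$ of shifts of $A$. The coordinates of $s$ in $F$ are homogeneous. Since $\p F\cap P=\p P$, no homogeneous prime contains all of them, so they generate the unit ideal. Hence some homogeneous linear form takes the value $1$ on $s$.
\end{proof}

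The next lemma and its method of proof are due to Seshadri \cite{Ses58}.

\begin{lemma}\label{Seshadri}
If $R$ is a field or a discrete valuation ring, then every finitely generated projective $R[t]$-module $Q$ is free.
\end{lemma}

\begin{proof}
If $R$ is a field, then $R[t]$ is a principal ideal domain. Otherwise let $\pi$ be a uniformizer and $\kappa=R/\pi$. By the case of a field, there is a free submodule $F\subset Q$ with $F[\frac1\pi]=Q[\frac1\pi]$. As $Q$ is noetherian, we may take $F$ maximal among such submodules. Let $b_1,\dots,b_r$ be a basis of $F$.

Suppose that $F\neq Q$. Then there is $q\in Q\setminus F$ with $\pi q=\sum a_ib_i\in F$, and not all $a_i$ are divisible by $\pi$. The steps of the Euclidean algorithm in $\kappa[t]$ lift to elementary changes of the basis, so we may assume that $a_1$ is the only coefficient not divisible by $\pi$. Thus $a_1b_1\in\pi Q$. Since $Q/\pi Q$ is torsion-free over $\kappa[t]$, we get $b_1\in\pi Q$. Now $b_1/\pi,b_2,\dots,b_r$ is a basis of a larger free submodule, a contradiction.
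\end{proof}

\section{Splitting Vector Bundles When $6$ Is Invertible}\label{tame}

Let $R$ be as in Theorem A, with maximal ideal $\m$ (which is zero if $R$ is a field). The Weierstrass form gives $\MM_R\simeq\Spec A/\!/\G_m$, where
\[
A=R[c_4,c_6,\Delta^{-1}],\qquad |c_4|=4,\quad |c_6|=6,\qquad 1728\Delta=c_4^3-c_6^2,
\]
and $\omega^n$ corresponds to $A[n]$. Put $j=c_4^3/\Delta$, so that $j-1728=c_6^2/\Delta$. These two formulas show that $A_0=R[j]$, and that for even $n$ the $A_0$-module $A_n$ is free on the unique monomial $c_4^ac_6^b\Delta^m$ of degree $n$ with $0\le a\le2$ and $0\le b\le1$. For odd $n$ we have $A_n=0$.

Since $A/(c_4)=R[c_6^{\pm1}]$ and $A/(c_6)=R[c_4^{\pm1}]$, a homogeneous prime that contains $c_4$ or $c_6$ is contained in
\[
\p_4=(\m,c_4)\qquad\text{or}\qquad\p_6=(\m,c_6).
\]

\begin{proof}[Proof of Theorem A]
Let $P\neq0$ be a finitely generated projective graded $A$-module. By Lemma \ref{unimodular} and induction on the rank, it suffices to find a homogeneous $s\in P$ that vanishes at no homogeneous prime. The even and odd parts of $P$ are direct summands and we are free to shift, so we may assume that $P$ is concentrated in even degrees.

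\emph{The twist.} The modules $P/\p_4P$ and $P/\p_6P$ are non-zero because $P$ has positive rank. As $c_6$ acts invertibly on the first, it is non-zero in all degrees of some coset of $6\Z$ in $2\Z$. Likewise, the second is non-zero in all degrees of some coset of $4\Z$ in $2\Z$. Two such cosets meet. After an even shift, both modules are therefore non-zero in degree $0$.

\emph{The section.} The $R[j]$-module $P_0$ is a summand of a finite sum of modules $A_n$, so it has a basis by Lemma \ref{Seshadri}. By the choice of the twist, some basis vector $b$ does not vanish at $\p_4$, and some basis vector $b'$ does not vanish at $\p_6$. If one of $b,b'$ vanishes at neither ideal, call it $s$. Otherwise $b\in\p_6P$ and $b'\in\p_4P$, so $b\neq b'$, and we put $s=b+b'$. In both cases $s$ belongs to a basis of $P_0$ and vanishes at neither $\p_4$ nor $\p_6$. Hence it vanishes at no homogeneous prime containing $c_4c_6$.

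\emph{The other primes.} Inverting $c_4c_6$ is the same as inverting the degree $0$ element $h=j(j-1728)$. The ring $A[\frac1h]$ has the unit $c_6/c_4$ of degree $2$, and $P$ is even. So every $A_0$-basis of $P_0$ is an $A[\frac1h]$-basis of $P[\frac1h]$. Thus $s$ does not vanish at the primes not containing $c_4c_6$ either.
\end{proof}

\begin{remark}
The module $P_0$ is the direct image of the bundle on the coarse moduli space. Studying a bundle on an orbifold through this direct image is the point of view of parabolic bundles; see \cite{Bor07}.

The proof applies unchanged to every local domain $R$ with $6\in R^\times$ for which finitely generated projective $R[t]$-modules are free. Thus Theorem A extends to the regular local rings with $6\in R^\times$ for which the Bass--Quillen conjecture is known. These include the ones that contain a field or are unramified \cite[\S2.1.2]{Ces22}.
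\end{remark}

\section{Three Vector Bundles on $\MM_{(3)}$ and Their Extensions}\label{examples}

In this section we describe sheaves on $\MM_{(3)}$ as modules with an $S_3$-action and compute $H^1$ and $H^2$ of the line bundles. We then define the three bundles of Theorem B and find their extensions by $\OO$.

\subsection{The Cohomology of Line Bundles}
Let $S_3$ permute three variables $e_1,e_2,e_3$ of degree $2$. With indices modulo $3$, put
\[
u_i=e_{i+1}-e_{i+2},\qquad \delta=u_1u_2u_3,\qquad \Lambda=\Zt[u_1,u_2,\delta^{-1}].
\]
Then $u_1+u_2+u_3=0$, and $S_3$ acts on $\delta$ by the sign. Up to a translation of $x$, the curve $y^2=(x-e_1)(x-e_2)(x-e_3)$ depends only on the $u_i$. It identifies $\Spec\Lambda/\!/\G_m$ with the $S_3$-torsor of level $2$ structures over $\MM_{(3)}$ \cite[Section 7]{Sto12}.

By Galois descent, quasi-coherent sheaves on $\MM_{(3)}$ are graded $\Lambda$-modules with a semilinear $S_3$-action. We take $\Ext$-groups in this category. Vector bundles are the objects that are finitely generated and projective over $\Lambda$, and $P\otimes\omega^n$ is the shift $P[n]$. The invariant unit $\delta^2$ gives $P[12]\cong P$.

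The functor $\Lambda\otimes_{\Zt}-$ on $\Zt[S_3]$-modules is exact and is left adjoint to the exact functor $P\mapsto P_0$. So it preserves projective resolutions, and
\[
\Ext^i(\OO,\omega^n)=H^i(S_3;\Lambda_n).
\]
Since $2$ is invertible, a $\Zt[S_3]$-lattice induced from a subgroup of order $2$ is projective. An example is the permutation module $T=\Zt^3$.

The following groups are known \cite{Bau08,Sto12}. Our computation uses the periodicity of symmetric powers that is familiar from modular invariant theory \cite{AF78}.

\begin{lemma}\label{cohomology}
The group $H^1(S_3;\Lambda_n)$ is $\Z/3$ for $n\equiv2\pmod{12}$ and zero otherwise. The group $H^2(S_3;\Lambda_n)$ is $\Z/3$ for $n\equiv6\pmod{12}$ and zero otherwise.
\end{lemma}

\begin{proof}
Let $V_d\subset\Lambda_{2d}$ consist of the forms of degree $d$ in $u_1,u_2$, with $V_{-1}=0$. For $d\ge2$ the sequence
\[
0\to\delta V_{d-3}\to V_d\to\bigoplus_{i=1}^3V_d/u_iV_{d-1}\to0
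\]
is exact. Indeed, a form divisible by each $u_i$ is divisible by $\delta$, and $u_{i+1}^{d-1}u_{i+2}$ generates the $i$-th summand on the right and is zero in the other two. The group $S_3$ permutes these summands transitively, so their sum is projective.

We have $\Lambda_n=0$ for odd $n$. Write an even $n$ as $6k+2c$ with $c\in\{-1,0,1\}$. Then $\Lambda_n$ is the union of the chain $\delta^kV_c\subset\delta^{k-1}V_{c+3}\subset\cdots$, whose successive quotients are projective. Hence $\Lambda_n$ is the sum of $\sgn^k\otimes V_c$ and a projective module, and the latter has no higher cohomology. For $c=-1$ nothing remains.

For $c=0$, recall that $H^1(C_3;\Zt)=0$ and that a transposition acts on $H^2(C_3;\Zt)=\Z/3$ by $-1$. So $H^1(S_3;\sgn^k)=0$, while $H^2(S_3;\sgn^k)$ is $\Z/3$ for odd $k$ and zero for even $k$.

For $c=1$, tensor the exact sequence $0\to V_1\to T\to\Zt\to0$ with $\sgn^k$. We find that $H^2(S_3;\sgn^k\otimes V_1)=H^1(S_3;\sgn^k)=0$, and that $H^1(S_3;\sgn^k\otimes V_1)$ is the cokernel of $(\sgn^k\otimes T)^{S_3}\to(\sgn^k)^{S_3}$. This cokernel is $\Z/3$ for even $k$ and zero for odd $k$.
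\end{proof}

\subsection{Polynomials of Degree at Most Two}
On the level $2$ cover, $f$ becomes the trivial cover with three sheets. So $f_*f^*\OO$ is the ring $\Lambda^3=\Lambda\otimes T$, which is a projective object. Consider its element
\[
x=(e_1-e_3,\;e_2-e_3,\;0).
\]
The powers $1,x,x^2$ form a $\Lambda$-basis, because their Vandermonde determinant is $\pm\delta$. An element $g\in S_3$ acts on $x$ by a translation, namely $gx=x+(e_3-e_{g(3)})$. Therefore
\[
U_m=\{\text{polynomials in $x$ over $\Lambda$ of degree less than $m$}\}\qquad(m=1,2,3)
\]
defines vector bundles $\OO=U_1\subset U_2\subset U_3=f_*f^*\OO$, and $\partial=d/dx$ is equivariant. As $2$ is invertible, we obtain exact sequences
\begin{gather}
0\to\OO\to U_{m+1}\xrightarrow{\ \partial\ }U_m[-2]\to0\qquad(m=1,2),\label{first}\\
0\to U_2\to U_3\xrightarrow{\ \partial^2\ }\OO[-4]\to0.\label{second}
\end{gather}
Let $\xi_m\in\Ext^1(U_m[-2],\OO)$ be the class of \eqref{first}. Since $\partial^{-1}(U_1[-2])=U_2$, \emph{the class $\xi_2$ restricts to $\xi_1$.}

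\begin{prop}\label{Ext}
The group $\Ext^1(U_m[n],\OO)$ vanishes unless $m\le2$ and $n\equiv-2\pmod{12}$. For $m=1,2$, the group $\Ext^1(U_m[-2],\OO)$ has order $3$ and is generated by $\xi_m$.
\end{prop}

\begin{proof}
The group is zero for $m=3$ because $U_3$ is projective. For $m=1$ it is $H^1(S_3;\Lambda_{-n})$. For $m=2$ it is $\Ext^2(\OO[n-4],\OO)=H^2(S_3;\Lambda_{4-n})$, by \eqref{second}. Lemma \ref{cohomology} now gives the orders of all the groups.

If $\xi_1$ were zero, then $U_1[-2]$ would be a summand of $U_2$. This is impossible, as $\Ext^1(U_1[-2],\OO)\neq0$ and $\Ext^1(U_2,\OO)=0$. So $\xi_1\ne0$, and hence $\xi_2\neq0$.
\end{proof}

In particular, the non-split extensions of $\omega^{-2}$ by $\OO$ have the classes $\pm\xi_1$, so $E_\alpha\cong U_2$.

\section{Iterated Extensions of Line Bundles on $\MM_{(3)}$}\label{classification}

We now move an extension class onto a single summand by a change of basis. This device is classical; compare Reiner's treatment of lattices over a cyclic group of prime order \cite{Rei57}.

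\begin{proof}[Proof of Theorem B]
Let $X\neq0$ be an iterated extension of line bundles. We show by induction on the rank that $X$ is a sum of shifts of $U_1$, $U_2$ and $U_3$. By Theorem \ref{Pic} and the induction hypothesis, after shifting $X$ we have an exact sequence
\[
0\to\OO\to X\to Y=Y_1\oplus\dots\oplus Y_r\to0
\]
in which each $Y_i$ is a shift of some $U_{m_i}$. Let $\eta=(\eta_i)\in\bigoplus_i\Ext^1(Y_i,\OO)$ be its class. If $\eta=0$, we are done.

Otherwise, for each $i$ with $\eta_i\neq0$, Proposition \ref{Ext} shows that $m_i\le2$ and gives an isomorphism $Y_i\cong U_{m_i}[-2]$ under which $\eta_i=\pm\xi_{m_i}$. We choose the sign of this isomorphism so that $\eta_i=\xi_{m_i}$. Number the summands so that $Y_1$ has the largest rank $m$ among those with $\eta_i\neq0$.

Define $\varphi\colon Y\to Y_1$ to be the inclusion $U_{m_i}[-2]\subset U_m[-2]$ on the summands with $\eta_i\neq0$, and zero on the others. Since $\xi_2$ restricts to $\xi_1$, we have $\eta=\varphi^*\xi_m$. Since $\varphi$ is the identity on $Y_1$, we have $Y=Y_1\oplus\ker\varphi$. Therefore
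\[
X\;\cong\;U_{m+1}\times_{Y_1}Y\;\cong\;U_{m+1}\oplus\ker\varphi\;\cong\;U_{m+1}\oplus Y_2\oplus\dots\oplus Y_r.\qedhere
\]
\end{proof}

\section{Vector Bundles of Large Rank on $\MM_{(2)}$}\label{two}

The orderings of the four subgroups of order $3$ of an elliptic curve form an $S_4$-torsor over $\MM_{(2)}$. It associates a vector bundle $\EE_L$ with every $\Z[S_4]$-lattice $L$.

Let $\kappa=\overline{\F}_2$ and let $C$ be the curve $y^2+y=x^3$ over $\kappa$. Its automorphism group has order $24$ \cite[III.10.1]{Sil09}, acts faithfully on $C[3]$ \cite[2.7.2]{KM85} and preserves the Weil pairing. So this group is $SL_2(\F_3)$, and its image in $S_4$ is $A_4$, which contains the Klein four-group $K$. The fibre of $\EE_L$ at $C$ is $L\otimes\kappa$, with automorphisms acting through $A_4$. Hence a direct sum decomposition of $\EE_L$ induces one of the $\kappa[K]$-module $L\otimes\kappa$.

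We apply this to the syzygies of the trivial module, that is, to Heller's loop-space construction \cite{Hel61}. We use the standard fact that a module for a finite $p$-group over a field of characteristic $p$ is free as soon as one of its Tate cohomology groups vanishes \cite[VI.8]{Bro82}.

\begin{proof}[Proof of Theorem C]
For $n\ge2$, choose an exact sequence
\[
0\to L\to F_{n-1}\to\dots\to F_0\to\Z\to0
\]
with finitely generated free $\Z[S_4]$-modules $F_i$. It splits over $\Z$ and so stays exact after tensoring with $\kappa$. Thus
\[
\hat H^i(K;L\otimes\kappa)\cong\hat H^{i-n}(K;\kappa)\qquad\text{for all }i.
\]
Write $\EE_L$ as a sum of indecomposable bundles, and consider their fibres at $C$. Since $\hat H^n(K;L\otimes\kappa)\cong\kappa$ is one-dimensional, all these fibres except one have $\hat H^n=0$ and are therefore free over $\kappa[K]$. The remaining fibre $W$ satisfies
\[
\hat H^0(K;W)\cong\hat H^{-n}(K;\kappa)=H_{n-1}(C_2\times C_2;\kappa)\cong\kappa^n,
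\]
by the K\"unneth formula. As $\hat H^0(K;W)$ is a subquotient of $W$, the corresponding indecomposable bundle has rank at least $n$.
\end{proof}

\appendix
\section{Nowhere Vanishing Sections on $\MM_{(3)}$}

This appendix proves Theorem D along the lines of Section \ref{tame}. We use the notation of Section \ref{examples}. Let $\sigma\in S_3$ be the cycle with $\sigma e_i=e_{i+1}$, and put
\[
\tr=1+\sigma+\sigma^2,\qquad \ell_i=u_{i+1}-u_{i+2},\qquad I=(\ell_1,\ell_2,\ell_3)\subset\Lambda.
\]
We have $\ell_1+\ell_2+\ell_3=0$ and $\ell_2-\ell_1=3u_3$, and $\Lambda/(\ell_1)=\Zt[u_3^{\pm1}]$. So $I$ is generated by the regular sequence $\ell_1,\ell_2$, and $\Lambda/I=\F_3[u_3^{\pm1}]$. The ideal $I$ defines the supersingular point. Its stabilizer has order divisible by $3$, so it is no longer clear that some section is non-zero there. The next lemma provides one. The use of the Koszul complex is suggested by Auslander's work on quotient surface singularities \cite{Aus86}.

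\begin{lemma}\label{local}
If $P\neq0$ is a vector bundle on $\MM_{(3)}$, then $P^\sigma\not\subset IP$.
\end{lemma}

\begin{proof}
Consider the sequence
\begin{equation}\label{Koszul}
0\to P^2\to P^3\to IP\to0,\qquad (a,b)\mapsto(a+u_ib)_i,\qquad v\mapsto\sum_i\ell_iv_i.
\end{equation}
Dividing $P^2$ by its first summand and $P^3$ by the diagonal turns it into the Koszul complex of $\ell_1,\ell_2$, so it is exact. It is equivariant if $\sigma$ acts componentwise on $P^2$ and by $(\sigma v)_{i+1}=\sigma(v_i)$ on $P^3$.

We claim that every $\sigma$-invariant element $s=\sum\ell_iv_i$ of $IP$ lies in $\tr P$. By \eqref{Koszul}, the element $v-\sigma v$ is the image of a pair $(a,b)$, and $\tr a=\tr b=0$. Its second and first components give
\[
v_2=\sigma v_1+a+u_2b,\qquad v_3=\sigma^2v_1-\sigma^2a-u_3\sigma^2b.
\]
Using $a+\sigma^2a=-\sigma a$ and $b+\sigma^2b=-\sigma b$, we obtain
\begin{align*}
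s&=\tr(\ell_1v_1)+(\ell_2a-\ell_3\sigma^2a)+(\ell_2u_2b-\ell_3u_3\sigma^2b)\\
&=\tr(\ell_1v_1)+\tr(u_3a)-\tr(u_1u_2b),
\end{align*}
which proves the claim.

Now suppose that $P^\sigma\subset IP$. By the claim, $H^2(C_3;P)=P^\sigma/\tr P=0$. As $P^3$ is an induced $C_3$-module, \eqref{Koszul} gives $H^1(C_3;IP)=0$. So the map $P^\sigma\to(P/IP)^\sigma$ is surjective as well as zero. But $C_3$ has a non-zero fixed vector in the non-zero $\F_3$-vector space $P/IP$, a contradiction.
\end{proof}

We also need the Legendre parameter $\lambda=-u_1/u_2$. We have $\Lambda=\Lambda_0[u_2^{\pm1}]$ and
\begin{equation}\label{Legendre}
\Lambda_0=\Zt[\lambda,\lambda^{-1},(1-\lambda)^{-1}]=\Zt[j][\lambda]\big/\big(256(\lambda^2-\lambda+1)^3-j\lambda^2(1-\lambda)^2\big).
\end{equation}
Thus $\Lambda_0$ is free of rank $6$ over $\Zt[j]$. This extension becomes $S_3$-Galois after inverting $h=j(j-1728)$, since $S_3$ then acts simply transitively on all geometric fibres \cite[III.1.7]{Sil09}.

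\begin{proof}[Proof of Theorem D]
Let $P\ne0$ be a vector bundle. It suffices to find a homogeneous $S_3$-invariant $s\in P$ that vanishes at no homogeneous prime. Indeed, $\Lambda s$ is then a power of $\omega$ and $P/\Lambda s$ is a vector bundle by Lemma \ref{unimodular}, so that induction on the rank applies.

By Lemma \ref{local}, some homogeneous element of $P^\sigma$ lies outside $IP$. As $2$ is invertible, we may take one on which a transposition acts by $\pm1$. Multiplying it by $\delta$ if necessary and shifting $P$, we may assume that $N=P_0^{S_3}$ is not contained in $IP$.

The module $N$ is the kernel of a map $P_0\to P_0^2$ of finitely generated projective $\Zt[j]$-modules. Since $\Zt[j]$ has global dimension $2$, this kernel is projective, and so it is free by Lemma \ref{Seshadri}. Choose a basis vector $s$ of $N$ that lies outside $IP$.

As $\Lambda=\Lambda_0[u_2^{\pm1}]$, it remains to show that $s\notin\m P_0$ for every maximal ideal $\m$ of $\Lambda_0$. If $h\notin\m$, this holds because $P_0[\frac1h]=\Lambda_0[\frac1h]\otimes_{\Zt[j]}N$ by Galois descent. If $h\in\m$, then the field $\Lambda_0/\m$ is a finite $\Zt$-module, so $3\in\m$ and hence $j\in\m$. By \eqref{Legendre}, $\m$ then contains $\lambda^2-\lambda+1$, which is $(\lambda+1)^2$ modulo $3$. So $\m=(3,\lambda+1)=I\cap\Lambda_0$, and $s\notin\m P_0$ by the choice of $s$.
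\end{proof}

\end{document}
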